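\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\avv}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact Scaling States of a Granular Gas in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady heat conduction in a dilute gas of inelastic hard disks.
For every restitution coefficient below one, we prove that the nonlinear
Boltzmann equation has a scaling solution with uniform pressure and an
exactly linear temperature profile. Every such solution has a power-law
velocity tail, whose exponent and angular shape follow from a linear
eigenvalue problem. In the nearly elastic limit we construct a locally
unique solution, show that it obeys hydrodynamics, and find how its tail
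exponent diverges.
\end{abstract}
\maketitle

\section{Introduction}

A gas of grains stays in motion only while energy is supplied to it. When
the energy enters through a wall, it must be conducted into the bulk, and
the resulting gradients are set by the inelasticity. They cannot be made
small at will, so the status of hydrodynamics is a delicate matter even in
a steady state.

Grossman, Zhou, and Ben-Naim \cite{GZB} proposed a hydrodynamic equation
for wall-heated disks, based on heuristic transport coefficients with two
fitted constants. At low density it predicts a linear temperature profile.
Their simulations also showed skewed velocity distributions with the same
shape at different distances from the wall. Navier-Stokes and moment
theories followed \cite{BC,RRSC}. Brey and coworkers \cite{BCMR,BKR} then
observed that the scaling form reduces the Boltzmann equation to a closed
equation for the shape, and called the resulting state the Fourier state.
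Their work is the closest to ours. They treated the reduced equation in the
Navier-Stokes and first Sonine approximations, which agree with simulations
at thermal speeds for weak inelasticity but fail in the tail \cite{BKR}.
To our knowledge, the reduced equation has not been proved to have a
solution at any inelasticity, and the tail has not been determined.

Here we settle both questions for hard disks. A scaling solution exists at
every inelasticity, and its tail is algebraic. The latter property is in
contrast with the exponential and compressed exponential tails of freely
cooling and uniformly heated gases \cite{EP,vNE,BGP}. The mechanism is
simple. At constant pressure, the mean free path is proportional to the
temperature. The chance that a particle arrives from a much hotter region
without colliding therefore decays only as a power of the temperature
ratio. Related tails are known for self-similar electron heat conduction in
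plasmas \cite{Kras}.

We first formulate the problem and state the results. We then treat the
quasi-elastic limit by perturbation theory, and analyze the tail without
any small parameter. This analysis provides the bounds needed to construct
solutions far from equilibrium.

\section{The scaling state}

\subsection{The Collision Rule}

The disks have unit mass, diameter $d$, and restitution coefficient
$0\le r<1$. It is convenient to write velocities as complex numbers,
$c=c_x+ic_y=|c|e^{i\omega}$. If $\theta$ is the angle from the relative
velocity $c-w$ to the line of centers, the outgoing velocities are
\begin{equation}
c'=ac+bw,\qquad w'=bc+aw,\qquad b=\beta e^{i\theta}\cos\theta,
\qquad a=1-b,
\end{equation}
with $\beta=(1+r)/2$. Note that
$|a|^2=\sin^2\theta+(1-\beta)^2\cos^2\theta\le1$. We denote by $\E$ the
average over impact parameters, so that $\theta$ has density
$\frac12\cos\theta$ on $(-\pi/2,\pi/2)$. The collision operator is defined
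by
\begin{equation}
\int\psi\,Q(f,g)=\frac12\iint W_\psi(c,w)f(c)g(w)\,dc\,dw,\qquad
W_\psi=|c-w|\,\E\left[\psi(c')+\psi(w')-\psi(c)-\psi(w)\right].
\end{equation}
The steady Boltzmann equation reads $v_x\partial_xf=2d\,Q(f,f)$.

\subsection{The Scaling Equation}

Following Refs.~\cite{GZB,BCMR}, consider distributions of the form
\begin{equation}
f(x,v)=\frac{\rho(x)}{T(x)}\,\phi\!\left(\frac{v}{\sqrt{T(x)}}\right),
\qquad \rho T=P,\qquad T(x)=T(0)-4\eps dPx,
\label{eq:ansatz}
\end{equation}
on the half-line where $T>0$. The pressure $P$ is constant. In terms of the
mean free path $l=1/(\sqrt8\rho d)$, one has $l|T'|/T=\sqrt2\,\eps$, so
$\eps$ is a Knudsen number. We write $\av{\cdot}$ for an average over
$\phi$, $\avv{\cdot}$ for an average over two independent velocities, and
$m_p=\av{|c|^p}$. The normalization is
\begin{equation}
\av{1}=1,\qquad\av{c}=0,\qquad m_2=2.
\label{eq:norm}
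\end{equation}
Substitution shows that (\ref{eq:ansatz}) solves the Boltzmann equation
precisely when
\begin{equation}
\eps D\phi=Q(\phi,\phi),\qquad D\phi\equiv c_x(4\phi+c\cdot\nabla\phi).
\label{eq:strong}
\end{equation}
The weak form of this equation is
\begin{equation}
\tfrac12\avv{W_\psi}+\eps\av{c_x(c\cdot\nabla\psi-\psi)}=0.
\label{eq:weak}
\end{equation}

A \emph{scaling state} is a number $\eps>0$ together with a probability
measure $\phi$ which obeys (\ref{eq:norm}), has $m_p<\infty$ for some
$p>2$, and satisfies (\ref{eq:weak}) for all compactly supported $C^1$
functions $\psi$. If $m_{k+1}<\infty$ with $k\ge1$, a cutoff and dominated
convergence extend (\ref{eq:weak}) to $C^1$ functions with
$|\nabla\psi|\le C(1+|c|)^{k-1}$. In particular, when $m_3<\infty$, the
choice $\psi=|c|^2$ gives the energy balance
\begin{equation}
\eps q=I,\qquad q\equiv\av{c_x|c|^2},\qquad
I\equiv\frac{1-r^2}{6}\avv{|c-w|^3}.
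\label{eq:balance}
\end{equation}
The physical heat flux is $\frac12P\sqrt T\,q$.

\subsection{The Results}

Let $\sigma=\sup\{p:m_p<\infty\}$. This exponent is governed by an operator
acting on functions of the direction $\omega$,
\begin{equation}
H_s=K_s-1+\eps(s-1)\cos\omega,\qquad
K_su(\omega)=\E\left[|a|^su(\omega+\arg a)+|b|^su(\omega+\theta)\right].
\label{eq:H}
\end{equation}
For real $s=k\ge1$ it is self-adjoint on $L^2$ of the circle. We denote the
top of its spectrum by $\mu(k,\eps)$, or simply $\mu(k)$. We shall see that
this is a simple eigenvalue with a smooth positive eigenfunction $h_k$.
Finally, let $M=e^{-|c|^2/2}/2\pi$.

\medskip\noindent
(i) \emph{For every $0\le r<1$ there is a scaling state for which
$\sigma-1$ is the largest zero of $\mu$. If $r\ge0.95$, every state of this
kind has finite heat flux and dissipation.}

\medskip\noindent
(ii) \emph{Every scaling state has $\sigma<2+1/\eps$ and
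$\mu(\sigma-1)=0$. There is a constant $C>0$ such that, for each arc
$\mathcal A$ of directions,}
\begin{equation}
\operatorname{Prob}\left(|c|>R,\ \omega\in\mathcal A\right)\sim
C\,R^{-\sigma}(\ln R)^{n-1}\int_{\mathcal A}h_{\sigma-1}\,d\omega,
\qquad R\to\infty.
\label{eq:tail}
\end{equation}
\emph{The Knudsen number cannot exceed the finite value
$\eps_{\max}(r)=\sup\{\eps:\mu(k,\eps)<0\text{ for some }k>1\}$. If
$\eps<\eps_{\max}$, then $n=1$. If $\eps=\eps_{\max}$, then $n$ is $1$ or
$2$.}

\medskip\noindent
(iii) \emph{There are $r_0<1$ and $\eps_0>0$ such that, for $r_0<r<1$,
exactly one scaling state has $\eps\le\eps_0$ and a density with
$\int(1+|c|^5)|\phi-M|\le\eps_0$. As $r\to1$, it satisfies
$\phi=M+\eps\phi_1+o(\eps)$ in this norm, and}
\begin{equation}
\eps^2\sim\frac{\sqrt\pi}{J}(1-r^2),\qquad
\sigma=\frac1\eps-\sqrt{\frac{\pi}{2\eps}}\,[1+o(1)].
\label{eq:qe}
\end{equation}
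\emph{Here $\phi_1$ is the elastic Chapman-Enskog correction and
$J=\int c_x|c|^2\phi_1>0$.}

\medskip
The next three sections establish these statements in reverse order.

\section{The quasi-elastic limit}
\label{sec:qe}

We write $\phi=M+g$. An expansion with Gaussian weights is ruled out by
(ii), so we use the weight $V=1+|c|^4$ and the spaces $X$ and $Y$ with
norms
\[
\|g\|_X=\int V|g|,\qquad\|g\|_Y=\int\nu V|g|,\qquad
\nu(c)=\int|c-w|M(w)\,dw.
\]
The collision frequency $\nu$ is smooth and positive, with $\nu\ge|c|$ and
$\nu=|c|+O(1)$. Since collisions do not increase the energy,
\begin{equation}
\|Q(f,g)\|_X\le C\|f\|_Y\|g\|_Y,
\label{eq:bilinear}
\end{equation}
and the same holds for the gain part $Q^+$. We split the linearized
operator into a compact and a dissipative part, as is done for homogeneous
granular gases and for elastic gases in Refs.~\cite{MM,GMM}. Limits in this
section are taken as $(r,\eps)\to(1,0)$.

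\subsection{The Streaming Term}

Along a ray, $Dg=R^{-2}\cos\omega\,\partial_R(R^4g)$ with $R=|c|$. The
domain of $D$ consists of those $g\in Y$ with $Dg\in X$. Such functions are
locally absolutely continuous on almost every ray, so
$D|g|=\operatorname{sgn}(g)Dg$. Integration by parts gives
\begin{equation}
\int\psi\,Dg=-\int c_x(c\cdot\nabla\psi-\psi)g
\label{eq:parts}
\end{equation}
whenever $|\psi|+|c||\nabla\psi|\le CV$. The errors from cutoffs at $R=0$
and $R=\infty$ vanish because $g\in Y$. Applying this to $|g|$ and using
$|c\cdot\nabla V-V|\le3V$, we find
\begin{equation}
\|(\nu+\eps D)g\|_X\ge\int V(\nu+\eps D)|g|\ge(1-3\eps)\|g\|_Y.
\label{eq:coercive}
\end{equation}

Thus for $\eps<1/3$ the closed operator $\nu+\eps D$ is injective with
closed range. To see that it is onto, take a smooth source with compact
support in $c_x\ne0$ and solve along rays. If $\cos\omega>0$, integrate
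outward. The solution decays at least as fast as $R^{-4-1/\eps}$. If
$\cos\omega<0$, integrate inward. The solution is then exponentially small
in $1/R$ at the origin. In both cases it belongs to $Y$, and such sources
are dense in $X$.

Hence $(\nu+\eps D)^{-1}:X\to Y$ has norm at most $1/(1-3\eps)$. It tends
strongly to $1/\nu$, because for smooth compactly supported $g$ the
difference is $-\eps(\nu+\eps D)^{-1}D(g/\nu)$.

\subsection{The Linearized Equation}

The linearized collision operator is
$L_rg=2Q(M,g)=-\nu g+\int\Gamma_{r,c}\,g(c)\,dc$, where
\[
\int\psi\,\Gamma_{r,c}=\int M(w)|c-w|\,
\E\left[\psi(c')+\psi(w')-\psi(w)\right]dw.
\]
For $\theta\ne0,\pm\pi/2$, the maps $w\mapsto c'$ and $w\mapsto w'$ are
invertible and affine, even at $r=1$. By dominated convergence in $\theta$,
$\Gamma_{r,c}$ is an element of $X$ which depends continuously on $(r,c)$.
For large $|c|$, uniformly in $r$,
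\[
\|\Gamma_{r,c}\|_X\le\left[\E(|a|^4+|b|^4)+O(1/|c|)\right]\nu(c)V(c).
\]
At $r=1$ the average equals $1/5+8/15=11/15$. We can therefore fix $R_0$ so
that the bracket is at most $4/5$ for $|c|>R_0$ and $r$ near one. These
statements also hold for the gain part $\Gamma^+_{r,c}$.

Split the integral at $|c|=R_0$, writing $L_r=-\nu+\Gamma_r^>+\Gamma_r^<$.
As a map from $Y$ to $X$, $\Gamma_r^>$ has norm at most $4/5$ and is
strongly continuous in $r$. The map $\Gamma_r^<$ is compact and norm
continuous in $r$, since its kernel is a continuous $X$-valued function on
a compact set.

To remove the collision invariants, let $\Pi g=M\sum_ie_i\int e_ig$, where
the $e_i$ are obtained by orthonormalizing $1,c_x,c_y,|c|^2$ with weight
$M$. Define
\[
A_{r,\eps}=\eps D-L_r+\Pi,\qquad
B_{r,\eps}=(\nu+\eps D-\Gamma_r^>)^{-1}.
\]
A Neumann series shows that $B_{r,\eps}$ exists, is uniformly bounded, and
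converges strongly to $B_{1,0}$. In particular, $A_{1,0}=\Pi-L_1:Y\to X$ is
a compact perturbation of an isomorphism.

Suppose that $\psi$, with $|\psi|\le CV$, annihilates the range of
$A_{1,0}$. Since $M\psi\in Y$, the usual symmetrization for elastic
collisions gives
\begin{equation}
0=\int\psi\,A_{1,0}(M\psi)=\sum_i\left(\int e_iM\psi\right)^2
+\frac14\iint M(c)M(w)|c-w|\,
\E\left[\psi(c')+\psi(w')-\psi(c)-\psi(w)\right]^2.
\label{eq:dirichlet}
\end{equation}
Then $\psi$ is a collision invariant, hence a combination of the $e_i$, and
it is orthogonal to all of them. Thus $\psi=0$, and $A_{1,0}$ is invertible
by the Fredholm alternative. Moreover, $B_{r,\eps}(\Gamma_r^<-\Pi)$
converges in norm, because strong convergence is uniform on compact sets.
Consequently,
\[
A_{r,\eps}^{-1}=\left[1-B_{r,\eps}(\Gamma_r^<-\Pi)\right]^{-1}B_{r,\eps}
\]
exists near $(1,0)$, is uniformly bounded, and converges strongly to
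$A_{1,0}^{-1}$.

The Chapman-Enskog correction is
\[
\phi_1=-A_{1,0}^{-1}DM,\qquad -DM=c_x(|c|^2-4)M.
\]
Since $\Pi DM=0$, we have $\Pi\phi_1=0$ and $L_1\phi_1=DM$. The adjoint
equation $A_{1,0}^*\psi=c_x(|c|^2-4)$ has a solution with $|\psi|\le CV$,
and the symmetry of $L_1$ gives $\phi_1=M\psi$. Therefore
$J=\int c_x(|c|^2-4)\phi_1$ equals the quadratic form in
(\ref{eq:dirichlet}), and $J>0$.

\subsection{The Energy Balance}

We first solve the modified equation $\eps D\phi-Q(\phi,\phi)+\Pi g=0$,
that is,
\begin{equation}
g=A_{r,\eps}^{-1}\left[Q(M,M)-\eps DM+Q(g,g)\right].
\label{eq:fixed}
\end{equation}
In the gain term of $Q(M,M)$, the product $M(c)M(w)$ is multiplied by
$r^{-2}\exp[-(r^{-2}-1)u_n^2/4]$, where $u_n$ is the normal relative
velocity. Hence $\|Q(M,M)\|_X\le C(1-r)$. By (\ref{eq:bilinear}), the right
side of (\ref{eq:fixed}) is a contraction on a small fixed ball of $Y$. Its
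unique fixed point has norm $O(\eps+1-r)$, and strong convergence of the
inverse yields
\begin{equation}
g=\eps\phi_1+o(\eps)+O(1-r).
\label{eq:gexp}
\end{equation}

Now integrate the modified equation against $c$, $1$, and $|c|^2$, in this
order. Equation (\ref{eq:parts}) gives
\[
\int cg=0,\qquad\int g=0,\qquad\int|c|^2g=\eps q-I\equiv Z(\eps).
\]
Thus $\phi$ satisfies (\ref{eq:norm}) and (\ref{eq:strong}) exactly when
$Z=0$. For Maxwellian velocities $\avv{|c-w|^3}=6\sqrt\pi$, so
\begin{equation}
Z=[J+o(1)]\eps^2-[\sqrt\pi+o(1)](1-r^2).
\label{eq:Z}
\end{equation}
All small zeros therefore lie in the interval where
$J\eps^2/[\sqrt\pi(1-r^2)]$ is between $1/4$ and $4$, and $Z$ has opposite
signs at its ends.

Take $\eps$ and $\tilde\eps$ in this interval, with the same $r$. The
corresponding solutions obey
\[
A_{r,\eps}(g-\tilde g)=-(\eps-\tilde\eps)D\tilde\phi
+Q(g+\tilde g,g-\tilde g).
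\]
The derivative on the right is controlled by the equation itself. Indeed,
by (\ref{eq:gexp}),
\[
D\tilde\phi=\tilde\eps^{-1}\left[Q(M,M)+(L_r-\Pi)\tilde g
+Q(\tilde g,\tilde g)\right]\to L_1\phi_1=DM\quad\text{in }X.
\]
It follows that $g-\tilde g=(\eps-\tilde\eps)[\phi_1+o(1)]$. The change in
$I$ is $O((1-r)|\eps-\tilde\eps|)$, and we obtain
\[
Z(\eps)-Z(\tilde\eps)=[J+o(1)](\eps^2-\tilde\eps^2).
\]
Hence $Z$ is continuous and strictly increasing on the interval. It has
exactly one zero, which obeys the first relation in (\ref{eq:qe}).

\subsection{Positivity}

It remains to check that $\phi\ge0$. As in other perturbative constructions
\cite{AN}, we estimate the negative part $\phi_-$. Let $\chi$ be the
indicator of the set where $\phi<0$. The collision frequency of $\phi$ is
$\nu_\phi=\nu[1+o(1)]$, uniformly in $c$. Multiplying (\ref{eq:strong}) by
$-\chi$ gives
\[
(\nu_\phi+\eps D)\phi_-=-\chi Q^+(\phi,\phi)
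\le2\chi Q^+(M,\phi_-)+2Q^+(|g|,\phi_-).
\]
Integrate against $V$. By (\ref{eq:coercive}), the left side is at least
$[1-o(1)]\|\phi_-\|_Y$. The last term is $o(1)\|\phi_-\|_Y$. In the
remaining term, velocities $|c|>R_0$ contribute at most
$\frac45\|\phi_-\|_Y$. For $|c|\le R_0$ the kernels $\Gamma^+_{r,c}$ form a
compact subset of $X$, while $\int\chi M\le\int|g|\to0$. Therefore
$\|\chi\Gamma^+_{r,c}\|_X\to0$ uniformly. Altogether
$[\frac15-o(1)]\|\phi_-\|_Y\le0$, so $\phi_-=0$. This proves (iii), apart
from the formula for $\sigma$, which is derived in Sec.~\ref{sec:exponent}.

\subsection{The Decay Length}

Since $q\sim J\eps$, the heat flux obeys Fourier's law with
$\kappa\sim J\sqrt T/8d$. This is the Chapman-Enskog conductivity of
elastic disks, whose known value \cite{Gass} corresponds to
$J\approx1.029\times16/\sqrt\pi$. Thus $\eps\approx0.437\sqrt{1-r^2}$.

In Ref.~\cite{GZB} the linear profile is written as
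$\rho_c/\rho=\text{const}-x/\eta$, with $\rho_c=2/(\sqrt3d^2)$. Our
solution gives
\begin{equation}
\eta=\frac{\sqrt3\,d}{8\eps}\approx\frac{0.496\,d}{\sqrt{1-r^2}}
\qquad(r\to1),
\end{equation}
with no adjustable constant. The coefficient fitted there to simulations at
$\rho/\rho_c\approx0.1$ is $0.542$.

\section{The high-velocity tail}

We now consider an arbitrary scaling state with any $0\le r<1$.

\subsection{Fast Particles}

To a fast particle, its collision partners appear to be at rest. Ben-Naim
and Machta \cite{BM} used this linearization to find power laws in
homogeneous energy cascades. We need it with a bound on the error. For
$\psi(0)=0$, define
\[
\mathcal H\psi=W_\psi(c,0)+\eps c_x(c\cdot\nabla\psi-\psi),\qquad
\mathcal R_\psi=W_\psi(c,w)-W_\psi(c,0)-W_\psi(w,0).
\]
Suppose that $|\nabla\psi|\le B|c|^{k-1}$ with $k\ge1$. For $|w|\le|c|$,
the mean value theorem bounds both $W_\psi(c,w)-W_\psi(c,0)$ and
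$W_\psi(w,0)$ by $C_kB|c|^k|w|$. The case $|c|\le|w|$ is symmetric, and
$m_1\le\sqrt2$. Thus (\ref{eq:weak}) becomes
\begin{equation}
\av{\mathcal H\psi}=-\tfrac12\avv{\mathcal R_\psi},\qquad
\avv{|\mathcal R_\psi|}\le C_kB\,m_k.
\label{eq:remainder}
\end{equation}
On the other hand,
\begin{equation}
\mathcal H\left[|c|^su(\omega)\right]=|c|^{s+1}H_su.
\label{eq:homog}
\end{equation}
The error therefore involves one moment fewer than the main term.

\subsection{The Angular Eigenvalue Problem}
\label{sec:angular}

The operator $K_s$ is an even convolution. On the $n$th Fourier mode it
multiplies by
\[
\lambda_n(s)=\E\left[|a|^s\cos(n\arg a)+|b|^s\cos n\theta\right].
\]
Since $\arg a$ is a nonconstant analytic function of $\theta$, the kernel
is integrable, and $\lambda_n\to0$ as $n\to\infty$. Hence $K_s$ is compact
on every Sobolev space $\mathcal S^p$ of the circle. For real $k$,
$\lambda_0(k)$ decreases to zero, and $\lambda_0(1)>1$ because
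$|a|+|b|>1$ for almost all $\theta$. Using a constant trial function, and
$\|K_k\|=\lambda_0(k)$, we have
\begin{equation}
\lambda_0(k)-1\le\mu(k)\le\lambda_0(k)-1+\eps(k-1).
\label{eq:mubounds}
\end{equation}

A second lower bound is
\begin{equation}
\mu(k)>\eps(k-1)-1.
\label{eq:gap}
\end{equation}
To prove it, take $u=(\tau+1-\cos\omega)^{-1}$ with $\tau>0$. The kernel of
$K_k$ is bounded below for angles smaller than one, so $\int uK_ku$ is at
least a positive constant times $(\int_{|\omega|<1/2}u)^2$. Also
$\int(1-\cos\omega)u^2\le\int u$. As $\tau\to0$, the integral of $u$
diverges at $\omega=0$. The first quantity then dominates, and
(\ref{eq:gap}) follows.

By (\ref{eq:gap}), $H_k-\mu$ is an invertible multiplication plus a compact
operator on every $\mathcal S^p$. In particular, $\mu$ is an isolated
eigenvalue. The operator is symmetric and has index zero, so its null
spaces in $\mathcal S^p$ and $\mathcal S^{-p}$ have equal dimensions. They
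are nested and hence coincide, which shows that the eigenfunctions are
smooth.

If $u$ is a real eigenfunction, so is $|u|$, by the variational principle.
If $|u|$ vanishes at some point, then so does $K_k|u|$. It follows that $u$
vanishes within $\pi/2$ of that point, and therefore everywhere. Thus no
eigenfunction has a zero, and no two are orthogonal. The eigenvalue is
simple, with $h_k>0$.

It follows that $\mu$ is analytic in $k$. With $\int h_k^2=1$, the function
$t\mapsto\int h_kH_th_k$ touches $\mu(t)$ from below at $t=k$ and has a
positive second derivative. Hence $\mu''(k)>0$. As a supremum of affine
functions, $\mu$ is also convex in $\eps$. For $k>1$ and $\eps>0$ the
constant is not an eigenfunction, so
$\mu(k,\eps)>\lambda_0(k)-1=\mu(k,0)$. Therefore $\mu$ increases strictly
with $\eps$.

Equation (\ref{eq:mubounds}) shows that $\eps_{\max}>0$. It also shows that
$\mu(k)<0$ keeps $k$ a fixed distance above one, so that
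$\eps_{\max}<\infty$ by (\ref{eq:gap}). We conclude that $\mu$ has two
simple zeros for $0<\eps<\eps_{\max}$. At $\eps_{\max}$ it has at most one
zero, which is double, and for larger $\eps$ it has none.

\subsection{The Critical Moment}

We first show that $\sigma$ is finite. Suppose that all moments exist. The
measure $\phi$ cannot be concentrated on the line $c_x=0$, for then
$\psi=c_x^2$ would leave only a positive gain term in (\ref{eq:weak}).
Since $\av{c_x}=0$, some sector $\cos\omega>\tau>0$ carries mass. Choose a
smooth $u\ge0$ supported in this sector such that
$\psi=u(\omega)|c|^ke^{-k/|c|}$ has a positive average. Dropping the gain
term in (\ref{eq:weak}) gives
\[
0\ge\av{\left[\eps\tau\big((k-1)|c|+k\big)-|c|-m_1\right]\psi},
\]
which is false for large $k$.

Now set $k=\sigma-1>1$ and suppose that $\mu(k)\ne0$. For small $\delta>0$,
consider
\[
\psi=|c|^kh_k(\omega)\chi_A(|c|),\qquad
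\chi_A(R)=\frac{R^\delta}{1+(R/A)^{2\delta}}.
\]
This test function is admissible because $m_{\sigma-\delta}<\infty$. We
have $|R\chi_A'|\le\delta\chi_A$, and so, for $0<z\le1$,
\[
z^k\left|\frac{\chi_A(zR)}{\chi_A(R)}-1\right|
\le z^{k-\delta}-z^k\le\delta.
\]
Consequently $\mathcal H\psi=|c|^\sigma\chi_A[\mu(k)h_k+O(\delta)]$,
uniformly in $c$ and $A$. For small $\delta$ the bracket has a fixed sign
and is bounded away from zero. Moreover,
$|\nabla\psi|\le B|c|^{k+\delta-1}$ with $B$ independent of $A$. Equation
(\ref{eq:remainder}) then yields
\[
\av{|c|^\sigma\chi_A}\le C\,m_{\sigma-1+\delta}<\infty.
\]
Letting $A\to\infty$ gives $m_{\sigma+\delta}<\infty$, a contradiction.
Therefore
\begin{equation}
\mu(\sigma-1,\eps)=0.
\label{eq:root}
\end{equation}
This implies $\eps\le\eps_{\max}$ and, by (\ref{eq:gap}),
$\sigma<2+1/\eps$.

\subsection{The Power Law}

To pass from moments to the tail we use a Mellin transform. The reasoning
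parallels implicit renewal theory \cite{Goldie}. Keep $k=\sigma-1$, and for
$u\in\mathcal S^2\subset C^1$ define
\[
F_s(u)=\av{|c|^{s+1}u(\omega)},\qquad
G_s(u)=-\tfrac12\avv{\mathcal R_{|c|^su}}.
\]
The functional $F_s$ is analytic for $1<\re s<k$. By (\ref{eq:remainder}),
$G_s$ is analytic in the wider strip $1<\re s<k+1$. In the narrower strip,
$F_s(H_su)=G_s(u)$. Thus $G_s(H_s^{-1}u)$ continues $F_s(u)$ across the
line $\re s=k$ wherever $H_s$ is invertible on $\mathcal S^2$.

On that line $H_s$ is Fredholm of index zero, because $\eps(k-1)<1$.
Suppose that $H_{k+it}u=0$ with $u\ne0$. Then
\[
0=\re\int\bar uH_{k+it}u\le\int|u|H_k|u|\le0.
\]
Equality requires $|u|\propto h_k$ and
$|b|^{it}u(\omega+\theta)\bar u(\omega)>0$ for all $\omega$ and
$|\theta|<\pi/2$. Multiply this condition by the same one at
$(\omega+\theta,-\theta)$. The result is $|b|^{2it}=1$ for all $\theta$,
which forces $t=0$. Hence $s=k$ is the only possible singularity on the
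line.

Near this point the simple eigenvalue $\mu(s)$ and its eigenfunction $h_s$
are analytic. With $\int h_s^2=1$, we obtain
\[
F_s(u)=\frac{G_s(h_s)}{\mu(s)}\int h_su\,d\omega+\text{analytic terms}.
\]
By Landau's theorem, the Laplace transform of a positive measure is
singular at the real point of its abscissa of convergence \cite{Widder}.
Applied to $F_s(1)$, this shows that the prefactor does have a pole. Its
order $n$ is at most the order of the zero of $\mu$. Thus
$F_s(u)\sim C(k-s)^{-n}\int h_ku$, and $C>0$ because $F_s(1)>0$ for real
$s<k$.

We now use the Ikehara-Delange theorem \cite{Delange}. Let $U$ be
nondecreasing, and let $\int_0^\infty e^{-zt}dU(t)$ converge for $\re z>1$.
If it continues analytically to $\re z=1$, except for a pole with leading
term $C_1(z-1)^{-n}$, then $U(t)\sim C_1e^tt^{n-1}/(n-1)!$. For smooth
$u>0$, take $U(t)$ to be the integral of $|c|^{\sigma+1}u\,\phi$ over
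$1<|c|\le e^t$. Its transform differs from $F_{\sigma-z}(u)$ by a function
analytic near $\re z=1$, so the theorem applies. An integration by parts
gives
\[
\int_{|c|>e^t}u\,\phi=\int_t^\infty e^{-(\sigma+1)t'}dU(t')
\sim\frac{C\,e^{-\sigma t}t^{n-1}}{\sigma\,(n-1)!}\int h_ku\,d\omega.
\]
This extends by linearity to all smooth $u$. Approximating the indicator of
an arc from above and below yields (\ref{eq:tail}) and completes the proof
of (ii).

The exponent is the same in all directions, but the amplitude is not.
Integrating $H_kh_k=0$ over the circle gives
\begin{equation}
\frac{\int h_k\cos\omega\,d\omega}{\int h_k\,d\omega}
=\frac{1-\lambda_0(k)}{\eps(k-1)}>0.
\end{equation}
Fast particles thus move preferentially toward the cold side. This is the
sign of the asymmetry seen in Ref.~\cite{GZB}.

\subsection{The Exponent for Nearly Elastic Disks}
\label{sec:exponent}

The state of Sec.~\ref{sec:qe} has $m_5<\infty$, and $\mu(4)<0$ by
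(\ref{eq:mubounds}). Hence $k=\sigma-1$ is the larger zero of $\mu$. The
same bound makes $\mu$ eventually negative at any fixed argument above
four, so $k\to\infty$ as $r\to1$. Let $y=1-\eps(k-1)$. Equation
(\ref{eq:root}) reads
\begin{equation}
y=\sup_{\int u^2=1}\left[\int uK_ku-\eps(k-1)\int(1-\cos\omega)u^2\right].
\label{eq:y}
\end{equation}
Therefore $0<y\le\lambda_0(k)\to0$. In particular $k\sim1/\eps$, and since
$1-r=O(\eps^2)$, we have $\beta^k\to1$.

The bound $|a|^2\le(1+3|\sin\theta|)/4$ gives $\E|a|^k=O(1/k)$. The other
part of the kernel, $\frac12\beta^k\cos^{k+1}\theta$, has width $k^{-1/2}$
and mass asymptotic to $\sqrt{\pi/2k}$. Take for $u$ in (\ref{eq:y}) a
nonnegative smooth bump of width $k^{-3/8}$. It is much wider than this
kernel, so the first term is at least $[1-o(1)]\sqrt{\pi/2k}$. The second
term is $O(k^{-3/4})$. The upper and lower bounds agree, and
$y\sim\sqrt{\pi/2k}$. Since $\sigma=2+(1-y)/\eps$, this proves the second
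relation in (\ref{eq:qe}). To leading order,
$\sigma\approx2.29/\sqrt{1-r^2}$.

\section{Arbitrary inelasticity}

Far from the elastic limit there is no Maxwellian to expand around. We
instead add a weak friction and a source of fast particles, and let the
gradient and the source adjust themselves to conserve energy. This
auxiliary problem is solved by a fixed point argument. Both additions are
then removed.

\subsection{An Auxiliary Problem}

Fix $0<\eps_1<\eps_{\max}$ and choose $k>1$ with $\mu(k,\eps_1)<0$. Then
$\mu(k,\eps)<0$ for all $0\le\eps\le\eps_1$. Fix also a friction strength
$0<\delta\le1$ and an injection speed $N\ge3$. Let $\bar\psi_N$ be the mean
of $\psi$ on the circle $|c|=N$, and define
\begin{equation}
\mathcal F(\phi,\psi)=\tfrac12\avv{W_\psi}
+\eps\av{c_x(c\cdot\nabla\psi-\psi)}
-\delta\av{\left(|c|^2c-\av{|c|^2c}\right)\cdot\nabla\psi}
+\gamma\left(\bar\psi_N-\av{\psi}\right).
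\end{equation}
Here $\eps$ and $\gamma$ are functions of $\phi$. With $q$ and $I$ as in
(\ref{eq:balance}), they are
\begin{equation}
\Delta=I+2\delta m_4,\qquad
\eps=\frac{\Delta}{\max(q,\Delta/\eps_1)},\qquad
\gamma=\frac{\Delta-\eps q}{N^2-2}.
\end{equation}
When $\phi$ obeys (\ref{eq:norm}), these choices make $\mathcal F$ vanish
for $\psi=1,c_x,c_y,|c|^2$. Jensen's inequality gives
$\avv{|c-w|^3}\ge m_3\ge q$, and so
\begin{equation}
\min\left(\eps_1,\frac{1-r^2}{6}\right)\le\eps\le\eps_1,\qquad
\gamma\ge0,\qquad\gamma\,(\eps_1-\eps)=0.
\label{eq:switch}
\end{equation}
The source operates only when the gradient has reached its ceiling
$\eps_1$.

Let $p=k+4$, and let $\mathcal K$ be the set of probability measures
obeying (\ref{eq:norm}) and $m_p\le B$. It is convex and weakly compact.
Moments of order below $p$ are continuous on it, and so is
$\mathcal F(\cdot,\psi)$ for each compactly supported $C^1$ function
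$\psi$. For compactly supported $\phi\in\mathcal K$,
\[
\mathcal F(\phi,|c|^p)\le-p\delta m_{p+2}
+C\left(m_{p+1}+m_3m_{p-1}+m_3+m_4\right),
\]
with $C$ independent of $B$. Since $m_2=2$, H\"older's inequality gives
$m_t\le2m_{p+2}^{(t-2)/p}$ for $2\le t\le p+2$. The positive terms are
therefore sublinear in $m_{p+2}$. We fix $B>2^{p/2}$ so large that
\begin{equation}
\mathcal F(\phi,|c|^p)<0\quad
\text{if $\phi\in\mathcal K$ has compact support and $m_p=B$}.
\label{eq:inward}
\end{equation}

We claim that some $\phi\in\mathcal K$ has $\mathcal F(\phi,\psi)=0$ for
all compactly supported $\psi$. The argument adapts the one used for inward
vector fields on convex sets \cite{Browder}. If the claim fails, each
$\phi$ has a test function for which $\mathcal F>0$ in a neighborhood of
$\phi$. A finite partition of unity then gives a continuous choice
$\phi\mapsto\psi_\phi$, in a finite-dimensional space of test functions,
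with $\mathcal F(\phi,\psi_\phi)>0$.

Assign to $\phi$ the set of maximizers of $\int\psi_\phi\,\phi'$ over
$\phi'\in\mathcal K$. This correspondence has a closed graph and nonempty
convex values. On a compact convex subset of a locally convex space, such a
correspondence has a fixed point \cite{Glicksberg}. We thus have $\phi$ and
$\psi$ such that $\phi$ maximizes $\av\psi$ on $\mathcal K$ while
$\mathcal F(\phi,\psi)>0$.

The maximum is a concave function of the prescribed mean, the prescribed
second moment, and the bound on $m_p$. It is finite near $(0,2,B)$ and
nondecreasing in the last argument. It therefore has a supergradient
$(\ell_1,\ell_2,\ell_3)$ there, with $\ell_3\ge0$. Comparison with a point
mass at $c$ gives
\[
\Psi(c)\equiv\psi(c)-\av\psi-\ell_1\cdot c-\ell_2(|c|^2-2)
-\ell_3(|c|^p-B)\le0.
\]
However, $\av\Psi=\ell_3(B-m_p)\ge0$. Hence $\ell_3(B-m_p)=0$, and both
$\Psi$ and $\nabla\Psi$ vanish on the support of $\phi$. Only the gain and
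injection terms survive in $\mathcal F(\phi,\Psi)$, and they are
nonpositive. If $\ell_3=0$, this gives $\mathcal F(\phi,\psi)\le0$. If
$\ell_3>0$, the support is compact and $m_p=B$, so
\[
\mathcal F(\phi,\psi)=\mathcal F(\phi,\Psi)
+\ell_3\mathcal F(\phi,|c|^p)<0
\]
by (\ref{eq:inward}). Both cases are contradictory, and the claim is
proved.

\subsection{Removing the Friction and the Source}

The solution just found has $m_{k+4}<\infty$, so test functions growing
like $|c|^k$ are allowed. We use two of them, with $\mathcal H\psi$ of
opposite signs.

First choose $1<j<2$, depending only on $r$, so close to one that
$\lambda_0(j)-1-\eps_{\max}(j-1)>0$. Since $\lambda_0(k)<1$, we have $j<k$.
For $\psi=|c|^j$, Eq.~(\ref{eq:homog}) shows that $\mathcal H\psi$ is at
least a positive constant times $|c|^{j+1}$. The remainder in
(\ref{eq:remainder}) is bounded because $m_j\le2$. The friction term is at
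least $-\delta j(m_{j+2}+m_3m_{j-1})\ge-2j\delta m_{j+2}$. The source term
is $\gamma(N^j-m_j)\ge\gamma N^j/2$. Thus
\begin{equation}
m_{j+1}+\gamma N^j\le C_r(1+\delta m_{j+2}),
\label{eq:low}
\end{equation}
where $C_r$ depends on $r$ alone.

Next take $\psi=|c|^ku$, where $u>0$ is smooth and $H_ku<0$. The
eigenfunction $h_k$ at any $\eps\in[0,\eps_1]$ has this property for nearby
$\eps$ as well, so finitely many choices of $u$ suffice. Now the main term
and the friction are both negative, and
\[
\Sigma\equiv m_{k+1}+\delta m_{k+2}
\le C\left(m_k+\delta m_3m_{k-1}+\gamma N^k\right).
\]
By H\"older's inequality, $m_k\le m_{k+1}^{k/(k+1)}$ and
$m_3m_{k-1}\le Cm_{k+2}^{\max(1,k-2)/k}$. Both exponents are below one, so
these terms can be absorbed:
\begin{equation}
\Sigma\le C(1+\gamma N^k),
\label{eq:high}
\end{equation}
with $C$ independent of $\delta$. The same inequality gives
$\delta m_{j+2}\le2\delta^{1-j/k}\Sigma^{j/k}$. Combining this with
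(\ref{eq:low}) and (\ref{eq:high}), we get
$\Sigma\le C_N(1+\Sigma^{j/k})$. Hence $\Sigma$ stays bounded as
$\delta\to0$, and $\delta m_{j+2}\to0$.

Let $\delta\to0$ along a subsequence on which $\phi$, $\eps$, and $\gamma$
converge. The friction term disappears because
$\delta m_3\le\delta(1+m_{j+2})\to0$. The bound on $m_{j+1}$ preserves
(\ref{eq:norm}) and lets us pass to the limit in the collision term. We
obtain a solution without friction which obeys (\ref{eq:switch}) and
\begin{equation}
m_{k+1}<\infty,\qquad m_{j+1}+\gamma N^j\le C_r.
\label{eq:final}
\end{equation}

There are two possibilities. Suppose that $\gamma=0$ for some $N$ and
$\eps_1$. Then we have a scaling state with $\sigma-1\ge k$ and
$\mu(k)<0$. By (\ref{eq:root}), $\sigma-1$ is the larger zero of $\mu$.

Otherwise (\ref{eq:switch}) gives $\eps=\eps_1$ for all $N$ and $\eps_1$.
In that case let $N\to\infty$ and $\eps_1\to\eps_{\max}$. By
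(\ref{eq:final}), $\gamma\to0$ while $m_{j+1}$ remains bounded. A
subsequence converges to a scaling state with $\eps=\eps_{\max}$, and
$\sigma-1$ is the only zero of $\mu$. This proves the existence statement
in (i).

\subsection{The Heat Flux}

It remains to show that these states have $\sigma>3$ when $r\ge0.95$. This
range includes the value at which scaling was observed in Ref.~\cite{GZB}.
Write $\Lambda_n=1-\lambda_n(k)$, and note that $\Lambda_1>\Lambda_0>0$ for
$k\ge2$. Trial functions spanned by $1$ and $\cos\omega$ show that
\begin{equation}
\mu(k)>0\quad\text{if}\quad\eps^2(k-1)^2>2\Lambda_0\Lambda_1.
\label{eq:pos}
\end{equation}
If instead $\eps^2(k-1)^2=\Lambda_0\Lambda_1$, the positive function
$u=1+\sqrt{\Lambda_0/\Lambda_1}\cos\omega$ satisfies
$H_ku=-\Lambda_0\sin^2\omega$. Integrating against $h_k$ then gives
$\mu(k)<0$.

Set $\zeta=1-\beta\le1/40$ and $t=|\sin\theta|$, which is uniform on
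$(0,1)$. We have $|a|^2=t^2+\zeta^2(1-t^2)$ and
$\re a=t^2+\zeta(1-t^2)$. Also $\E\cos^3\theta=3\pi/16$,
$\E\cos^4\theta=8/15$, and $\beta^3\le1-2.9\zeta$. These give
\begin{align*}
\Lambda_0(2)&=\tfrac43\zeta(1-\zeta),\\
\Lambda_1(2)&\le\tfrac34-\tfrac{3\pi}{16}\beta^2\le0.191,\\
\Lambda_0(3)&\ge\tfrac34-\zeta^2-\tfrac{3\pi}{16}\beta^3
\ge0.16+1.6\zeta,\\
\Lambda_1(3)&\ge\tfrac45-\tfrac2{15}\zeta-\zeta^2-\tfrac8{15}\beta^3
\ge0.266+1.3\zeta.
\end{align*}
Define $\bar\eps$ by $4\bar\eps^2=\Lambda_0(3)\Lambda_1(3)$, so that
$\mu(3,\bar\eps)<0$. Since
\[
\bar\eps^2\ge0.0106+0.158\zeta>0.51\zeta\ge2\Lambda_0(2)\Lambda_1(2),
\]
Eq.~(\ref{eq:pos}) gives $\mu(2,\bar\eps)>0$. For $\eps\le\bar\eps$ we have
$\mu(3)<0$, and the largest zero exceeds three. For $\eps>\bar\eps$,
convexity in $k$ and monotonicity in $\eps$ give $\mu(k)>0$ for all
$1\le k\le2$. In both cases $\sigma>3$, which completes the proof of (i).

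\section{Conclusion}

We have shown that the linear temperature profile and the scaling of the
velocity distribution found in Ref.~\cite{GZB} are realized by exact
solutions of the hard-disk Boltzmann equation at every inelasticity. Near
the elastic limit there is a locally unique solution, which reproduces
hydrodynamics without fitted constants. In every scaling state the tail is
algebraic, and the moments of order $2+1/\eps$ and higher diverge. Since
Sonine coefficients are combinations of moments, the expansion of $\phi$ in
these polynomials exists only up to a finite order. The tail also sets an
upper limit on the temperature change per mean free path that a scaling
state can sustain.

These are bulk solutions for a dilute gas. We have not matched them to a
wall, and in a finite container we expect the power law to be cut off at
speeds set by the wall temperature. We have not proved global uniqueness,
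so the states in (i) and (iii) are not known to coincide. For $r<0.95$ we
have not decided whether the heat flux is finite. Stability is a separate
question, since wide systems are known to develop lateral clusters
\cite{LMS}. Equation (\ref{eq:root}) relates two measurable quantities, the
tail exponent and the temperature gradient, and could be tested in
simulations that span a large temperature ratio.

\end{document}
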